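\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\hhat{{\hat h}}
\def\Kbar{{\bar K}}
\def\Gal{\mathrm{Gal}}
\def\ord{\mathrm{ord}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Ramification and the Elliptic Lehmer Problem]{Ramification and the Lehmer Problem for Elliptic Curves with Non-integral $j$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve with non-integral $j$-invariant over a number field $K$. We show that a nontorsion point of degree $D$ over $K$ has N\'eron-Tate height at least a constant times $D^{-12/7}(\log 2D)^{-8/7}$. This improves the exponent $15/8$ obtained by David in 1997. No supersingular place is required, and the constant depends only on $[K:\QQ]$ and, polynomially, on the height of the $j$-invariant. The main step is a lower bound of order $e^{-4}$, independent of the degree, where $e$ is the largest ramification index of the field of the point above a fixed pole of the $j$-invariant.
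\end{abstract}

\maketitle

\section{Introduction}

\subsection{The lower bound in terms of the degree}

Let $K$ be a number field, let $E/K$ be an elliptic curve with $j$-invariant $j_E$, and let $\hhat:E(\Kbar)\to\RR$ be the N\'eron-Tate height. The elliptic Lehmer conjecture predicts that
\begin{equation}\label{Lehmer}
\hhat(P)\geq \frac{c(E/K)}{D}, \hskip1cm D=[K(P):K],
\end{equation}
for every nontorsion point $P\in E(\Kbar)$ and some constant $c(E/K)>0$. When $j_E$ is not an algebraic integer, Hindry-Silverman \cite{HindrySilverman} proved a lower bound of order $D^{-2}(\log 2D)^{-2}$, and David \cite{David} improved this to $D^{-15/8}(\log 2D)^{-2}$. As far as we know, David's exponent has remained the best one that is proved for all such curves. Our main result lowers it to $12/7$. Put $h_E=\max\{1,h(j_E)\}$, where $h$ is the absolute logarithmic Weil height.

\begin{thm}\label{DegreeThm}
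Let $E/K$ be an elliptic curve over a number field, and assume that $j_E$ is not an algebraic integer. If $P\in E(\Kbar)$ is a nontorsion point and $D=[K(P):K]$, then
\begin{equation*}
\hhat(P)\geq \frac{c_1}{h_E^{7/2}\,D^{12/7}(\log 2D)^{8/7}},
\end{equation*}
where $c_1>0$ is effectively computable and depends only on $[K:\QQ]$.
\end{thm}

This falls short of the conjecture $(\ref{Lehmer})$. It should also be compared with a recent theorem of Mello \cite{Mello}, who obtains a bound of exponent one for curves having a supersingular place. By the work of Elkies \cite{ElkiesI}, \cite{ElkiesII}, such a place exists whenever $\QQ(j_E)$ has a real embedding. For a fixed curve with a supersingular place, Mello's bound is the stronger one as $D\to\infty$. Every elliptic curve over a number field is expected to have such a place, but this is not known in general when $\QQ(j_E)$ is totally imaginary. Theorem~\ref{DegreeThm} holds unconditionally over every number field, and its constant involves no auxiliary prime.

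\subsection{The lower bound in terms of ramification}

Fix a finite place $v$ of $K$ with $|j_E|_v>1$. For $P\in E(\Kbar)$, let $e_v(P)$ be the largest ramification index over $v$ of a place of $K(P)$. The argument behind Theorem~\ref{DegreeThm} also gives a bound in which the degree does not appear.

\begin{thm}\label{RamThm}
Let $E/K$ be an elliptic curve over a number field, and let $v$ be a finite place of $K$ with $|j_E|_v>1$. Every nontorsion point $P\in E(\Kbar)$ satisfies
\begin{equation*}
\hhat(P)\geq \frac{c_2}{h_E^{6}\,e_v(P)^{4}},
\end{equation*}
where $c_2>0$ is effectively computable and depends only on $[K:\QQ]$.
\end{thm}

Finally, the conjectured inequality $(\ref{Lehmer})$ itself holds unless $e_v(P)$ lies roughly between $D^{1/3}$ and $D^{2/3}$.

\begin{thm}\label{WindowThm}
Let $E/K$, $v$, and $P$ be as in Theorem~\ref{RamThm}, and let $D=[K(P):K]$. There are positive constants $c_3$ and $c_4$, depending only on $[K:\QQ]$, such that if
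\begin{equation*}
e_v(P)\leq \frac{c_3}{h_E}\bigg(\frac{D}{\log 2D}\bigg)^{1/3} \hskip5mm\text{or}\hskip5mm e_v(P)\geq (D\log 2D)^{2/3},
\end{equation*}
then $\hhat(P)\geq c_4h_E^{-2}D^{-1}$.
\end{thm}

Here is the idea of the proofs, with constants and logarithms suppressed. Write $e=e_v(P)$. Tate's uniformization sends the conjugates of $P$ to rational points of the circle $\RR/\ZZ$, and so defines a probability measure $\nu_P$ there. A place of ramification index $e$ produces an atom of $\nu_P$ of mass $\gg e/D$, and this forces $\hhat(P)\gg(e/D)^3$. On the other hand, all of the denominators are $\ll e$, so $\nu_P$ vanishes on an arc of length $\gg 1/e$ next to the origin. Some Fourier coefficient $\hat\nu_P(k)$ with $k\ll e$ must then have size $\gg 1/e$. We estimate it as the \emph{first} Fourier coefficient attached to the point $kP$, and obtain $\hhat(P)\gg e^{-4}$. The two bounds agree when $e=D^{3/7}$.

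\subsection{Other work}

Masser \cite{Masser} proved a lower bound of order $D^{-3}(\log 2D)^{-2}$ for every elliptic curve over a number field. Laurent \cite{Laurent} proved $(\ref{Lehmer})$ up to logarithmic factors for curves with complex multiplication, and Galateau-Mah\'e \cite{GalateauMahe} proved it for points such that $K(P)/K$ is Galois.

Fourier averaging of N\'eron functions at a multiplicative place was applied to the Lehmer problem by Hindry-Silverman \cite{HindrySilverman}. The strategy of balancing large against small ramification is theirs, and it is also used by David \cite{David}. Our treatment of large ramification (Proposition~\ref{AtomProp}), and with it the second case of Theorem~\ref{WindowThm}, is their pigeonhole argument. The inequality on which we rely throughout (Proposition~\ref{DiscProp}) is a form of the height-discrepancy inequality of Baker-Petsche \cite{BakerPetsche}. The improvement in the exponent comes from $\S$\ref{GapSection}.

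For bounds depending only on $e=e_v(P)$, Pottmeyer \cite{Pottmeyer} gave an explicit estimate of order $(e!)^{-2}$. Plessis-Sahoo \cite{PlessisSahoo} replaced $e!$ by the least common multiple of the ramification indices and treated simple abelian varieties which degenerate at $v$. For elliptic curves, a bound of order $e^{-6}$, up to logarithms, can be deduced from \cite{HindrySilverman} Prop.~1.2.

\subsection{Plan of the paper}

In $\S$\ref{PrelimSection} we define the measure $\nu_P$ and recall the height-discrepancy inequality. The atom of $\nu_P$ is used in $\S$\ref{AtomSection}, and the gap in its support is used in $\S$\ref{GapSection}. The three theorems are proved in $\S$\ref{ProofSection}.

\section{Preliminaries}\label{PrelimSection}

\subsection{Notation}

If $w$ is a place of a number field $L$, we normalize $|\cdot|_w$ to extend a standard absolute value on $\QQ$, and we put $n_w=[L_w:\QQ_w]/[L:\QQ]$. Thus $h(\alpha)=\sum_w n_w\log^+|\alpha|_w$ for $\alpha\in L$. The N\'eron-Tate height is normalized by $\hhat(P)=\frac12h(x(P))+O(1)$. For a nonempty finite set $Z\subset E(\Kbar)$, we write $\hhat(Z)$ for the mean value of $\hhat$ on $Z$.

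Throughout the paper $d=[K:\QQ]$. The constants implied by $\ll$ and $\gg$ are positive, effectively computable, and depend only on $d$. We fix a finite place $v$ of $K$ with $|j_E|_v>1$, and we set
\begin{equation*}
b=-\ord_v(j_E), \hskip1cm \kappa=n_v\log|j_E|_v.
\end{equation*}
If the residue field at $v$ has $\mathrm{N}v$ elements, then $\kappa=(b/d)\log \mathrm{N}v$. Since $\kappa$ is one of the terms of $h(j_E)$, we have
\begin{equation}\label{bKappa}
\frac{\log 2}{d}\,b\leq\kappa\leq h_E, \hskip1cm\text{and so}\hskip1cm 1\leq b\ll h_E.
\end{equation}
The Fourier coefficients of a Borel probability measure $\nu$ on $\RR/\ZZ$ are written $\hat\nu(k)=\int\exp(2\pi ikx)\,d\nu(x)$. The letter $e$ is reserved for ramification indices.

\subsection{The retraction onto the circle}\label{TateSection}

We recall Tate's uniformization (\cite{Silverman}, $\S$V.3 and $\S$V.5). There are an element $q\in K_v$ with $\ord_v(q)=b$, an extension $K_v'/K_v$ of degree at most $2$, and a group isomorphism $\phi:\Kbar_v^\times/q^\ZZ\to E(\Kbar_v)$ such that
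\begin{equation*}
\tau(\phi(u))=\chi(\tau)\,\phi(\tau u) \hskip1cm (\tau\in\Gal(\Kbar_v/K_v)),
\end{equation*}
where $\chi(\tau)=1$ if $\tau$ fixes $K_v'$ and $\chi(\tau)=-1$ otherwise. Define
\begin{equation*}
r:E(\Kbar_v)\to\RR/\ZZ \hskip1cm r(\phi(u))=\frac{\log|u|_v}{\log|q|_v}.
\end{equation*}
This map is a group homomorphism. The Galois group preserves $|\cdot|_v$, so
\begin{equation}\label{SignRule}
r(\tau Q)=\pm r(Q) \hskip1cm (\tau\in\Gal(\Kbar_v/K_v),\ Q\in E(\Kbar_v)).
\end{equation}

\begin{lem}\label{DenomLem}
Let $F/K_v$ be a finite extension with ramification index $e$. Then $2be\cdot r(Q)=0$ for all $Q\in E(F)$.
\end{lem}

\begin{proof}
Write $Q=\phi(u)$ and $F'=FK_v'$. If $\tau$ fixes $F'$ then $\phi(\tau u)=\phi(u)$, so $\tau u\in uq^\ZZ$. As $|\tau u|_v=|u|_v$, we have $\tau u=u$. Hence $u\in F'$, and $r(Q)=\ord_{F'}(u)/\ord_{F'}(q)$. The ramification index of $F'/K_v$ is $e$ or $2e$, so $\ord_{F'}(q)$ divides $2be$.
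\end{proof}

\subsection{The measure attached to a point}

Let $P\in E(\Kbar)$ have degree $D$ over $K$. Define a probability measure on $\RR/\ZZ$ by
\begin{equation*}
\nu_P=\frac1D\sum_\sigma\delta_{r(\sigma P)},
\end{equation*}
where $\sigma$ runs over the $D$ embeddings $K(P)\hookrightarrow\Kbar_v$ over $K$, and $\delta_x$ is the unit mass at $x$. Ramification enters our proofs only through the next lemma.

\begin{lem}\label{MeasureLem}
Let $e=e_v(P)$.
\begin{itemize}
\item[(a)] There is a point $x\in\RR/\ZZ$ with $\nu_P(\{x,-x\})\geq e/D$.
\item[(b)] The open arc $(0,1/(2be))$ has $\nu_P$-measure zero.
\end{itemize}
\end{lem}

\begin{proof}
Choose a place $w|v$ of $K(P)$ with ramification index $e$. It is induced by $[K(P)_w:K_v]\geq e$ embeddings $\sigma$, and these form a single orbit under $\Gal(\Kbar_v/K_v)$. Thus (a) follows from $(\ref{SignRule})$. By Lemma~\ref{DenomLem}, each $r(\sigma P)$ is an integer multiple of $1/(2be')$ for some $e'\leq e$, and this gives (b).
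\end{proof}

\subsection{The N\'eron functions}\label{NeronSection}

Let $L/K$ be a finite extension. For each place $w$ of $L$, let $\lambda_w$ be the N\'eron local height function, normalized as in \cite{Silverman} $\S$VI.1. We will use the following four facts.

First, by \cite{Silverman} $\S$VI.2,
\begin{equation}\label{LocalGlobal}
\hhat(Q)=\sum_w n_w\lambda_w(Q) \hskip1cm (Q\in E(L)\setminus\{O\}).
\end{equation}

Second, if $w$ is finite and $|j_E|_w\leq1$, then $\lambda_w\geq0$.

Third, if $w$ is finite and $|j_E|_w>1$, and if $r_w$ is the map of $\S$\ref{TateSection} formed at the place $w$, then
\begin{equation}\label{TateBound}
\lambda_w(Q)\geq \tfrac12B(r_w(Q))\log|j_E|_w \hskip1cm (Q\neq O).
\end{equation}
Here $B$ is the periodic function equal to $x^2-x+1/6$ on $[0,1]$, so that
\begin{equation}\label{Bernoulli}
\tfrac12B(x)=\sum_{k\neq0}\frac{\exp(2\pi ikx)}{4\pi^2k^2}, \hskip1cm \tfrac12B(0)=\tfrac1{12}.
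\end{equation}
For the second and third facts see \cite{Silverman} $\S$VI.4 or \cite{BakerPetsche} $\S$3.

Fourth, if $w$ is archimedean and $Q_1,\dots,Q_N$ are distinct points, then
\begin{equation}\label{ElkiesBound}
\sum_{m\neq n}\lambda_w(Q_m-Q_n)\geq-\frac{N\log N}{2}-\frac{N}{12}\log^+|j_E|_w-\frac{16N}{5}.
\end{equation}
This inequality is due to Elkies. It is proved with these constants in \cite{BakerPetsche}, $\S$2 and Appendix A.

\subsection{The height-discrepancy inequality}

The following proposition is the part of the inequality of Baker-Petsche \cite{BakerPetsche} which concerns the circle at $v$. We derive it from the facts just listed.

\begin{prop}\label{DiscProp}
Let $L/K$ be a finite extension, and let $Z\subset E(L)$ be a set of $N\geq1$ points. For each $K$-embedding $\sigma:L\hookrightarrow\Kbar_v$ put
\begin{equation*}
S_\sigma(k)=\frac1N\sum_{Q\in Z}\exp(2\pi ik\,r(\sigma Q)).
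\end{equation*}
Then
\begin{equation}\label{DiscIneq}
\frac{\kappa}{[L:K]}\sum_\sigma\sum_{k\geq1}\frac{|S_\sigma(k)|^2}{k^2}\leq 80\bigg(\hhat(Z)+\frac{h_E+\log N}{N}\bigg).
\end{equation}
\end{prop}

\begin{proof}
For each place $w$ of $L$ let $\Lambda_w=N^{-2}\sum\lambda_w(Q-Q')$, the sum over ordered pairs of distinct points of $Z$. The parallelogram law gives $\hhat(Q-Q')\leq2\hhat(Q)+2\hhat(Q')$, so by $(\ref{LocalGlobal})$,
\begin{equation*}
\sum_wn_w\Lambda_w\leq4\hhat(Z).
\end{equation*}
Suppose that $w|v$ is induced by $\sigma$. Apply $(\ref{TateBound})$, add and subtract the $N$ diagonal terms, and expand by $(\ref{Bernoulli})$. The result is
\begin{equation*}
\Lambda_w\geq\bigg(\sum_{k\geq1}\frac{|S_\sigma(k)|^2}{2\pi^2k^2}-\frac{1}{12N}\bigg)\log|j_E|_v.
\end{equation*}
At every other finite place we have $\Lambda_w\geq-(12N)^{-1}\log^+|j_E|_w$. This follows from the same calculation if $|j_E|_w>1$, and from $\lambda_w\geq0$ otherwise. At the archimedean places we use $(\ref{ElkiesBound})$.

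A place $w|v$ is induced by $[L_w:K_v]$ embeddings, and $n_w=n_v[L_w:K_v]/[L:K]$. Summing over all places, we find
\begin{equation*}
\frac{\kappa}{2\pi^2[L:K]}\sum_\sigma\sum_{k\geq1}\frac{|S_\sigma(k)|^2}{k^2}\leq4\hhat(Z)+\frac1N\bigg(\frac{\log N}{2}+\frac{h(j_E)}{12}+\frac{16}{5}\bigg).
\end{equation*}
The last term is at most $4(h_E+\log N)/N$, and $8\pi^2<80$.
\end{proof}

\section{The Atom at a Ramified Place}\label{AtomSection}

In this section we apply Proposition~\ref{DiscProp} to a set of multiples of $P$, chosen so that their images on the circle are close together at the most ramified place. The argument is that of Hindry-Silverman \cite{HindrySilverman}.

\begin{prop}\label{AtomProp}
Let $P\in E(\Kbar)$ be a nontorsion point of degree $D$ over $K$, and let $e=e_v(P)$. Then
\begin{equation}\label{AtomIneq}
\hhat(P)\gg\frac{(be)^3}{h_E^2\,D^3(\log2D)^2}.
\end{equation}
\end{prop}

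\begin{proof}
Let $x$ be as in Lemma~\ref{MeasureLem}(a), and let $N\geq1$ be an integer to be chosen. Divide $\RR/\ZZ$ into three arcs of length $1/3$. There is a set $I\subset\{1,\dots,3N\}$ of $N$ integers such that the points $nx$, $n\in I$, all lie in the same arc. Let $Z=\{nP\mid n\in I\}$ and $L=K(P)$. Since $P$ is nontorsion, $Z$ has $N$ elements, and $\hhat(Z)\leq9N^2\hhat(P)$.

At least $e$ of the $D$ embeddings $\sigma$ satisfy $r(\sigma P)=\pm x$. For each of these, the $N$ terms of $S_\sigma(1)$ make an angle of at most $\pi/3$ with a common direction, so $|S_\sigma(1)|\geq1/2$. Keeping only these terms in $(\ref{DiscIneq})$ gives
\begin{equation}\label{AtomStep}
2\theta\leq9N^2\hhat(P)+\frac{h_E+\log N}{N}, \hskip1cm\text{where }\ \theta=\frac{\kappa e}{640D}.
\end{equation}
By $(\ref{bKappa})$ and $1\leq e\leq D$, we have $\theta\leq h_E$ and $2/\theta\leq2000dD$. Put
\begin{equation*}
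A=h_E+\log(2000dD), \hskip1cm N=\lceil2A/\theta\rceil\leq3A/\theta.
\end{equation*}
Since $\log N=\log(\theta N/2)+\log(2/\theta)\leq\theta N/2+\log(2000dD)$, we have
\begin{equation*}
\frac{h_E+\log N}{N}\leq\frac\theta2+\frac AN\leq\theta.
\end{equation*}
Thus $(\ref{AtomStep})$ yields $\hhat(P)\geq\theta/(9N^2)\geq\theta^3/(81A^2)$. Finally $\theta\gg be/D$ and $A\ll h_E\log2D$, and $(\ref{AtomIneq})$ follows.
\end{proof}

\section{The Gap at the Origin}\label{GapSection}

\subsection{Overview}

We now use Lemma~\ref{MeasureLem}(b). If Proposition~\ref{DiscProp} is applied directly to the conjugates of $P$, the empty arc contributes about $e^{-3}$ to the left-hand side. This exceeds the error term only when $e$ is smaller than about $D^{1/3}$, which is not enough for Theorem~\ref{DegreeThm}. We will instead apply the proposition to the conjugates of each multiple $kP$. Doing so removes the weight $k^{-2}$ and extends the useful range of $e$ to nearly $D^{1/2}$. The degree of $kP$ may be smaller than that of $P$, and we control this loss on average in $\S$\ref{DegreeSection}.

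\subsection{Fourier analysis on $\RR/\ZZ$}

The next lemma is a standard relative of the Erd\H{o}s-Tur\'an inequality (compare \cite{Montgomery}, Ch.~1). We include a short proof.

\begin{lem}\label{GapLem}
Let $n\geq4$ be an integer, and let $\nu$ be a Borel probability measure on $\RR/\ZZ$ which vanishes on an open arc of length $2/n$. Then
\begin{equation*}
\sum_{k=1}^{n-1}|\hat\nu(k)|\geq\frac18.
\end{equation*}
\end{lem}

\begin{proof}
Translating $\nu$ does not change $|\hat\nu(k)|$, so we may assume that the arc is $(-1/n,1/n)$. Put $a_m=\sin(\pi m/n)$ and define
\begin{equation*}
T(x)=\sum_{m=1}^{n-1}a_m\exp(2\pi imx), \hskip8mm F(x)=\big(\cos2\pi x-\cos(2\pi/n)\big)|T(x)|^2.
\end{equation*}
Then $F$ is a real trigonometric polynomial of degree at most $n-1$, and $F\leq0$ outside the arc. Hence $\int F\,d\nu\leq0$.

Let $\alpha=\int_0^1|T|^2dx=\sum a_m^2$ and $\beta=(1-\cos(2\pi/n))\alpha>0$. From $a_0=a_n=0$ and $a_{m-1}+a_{m+1}=2\cos(\pi/n)a_m$ we get
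\begin{equation*}
\int_0^1\cos(2\pi x)|T(x)|^2dx=\sum_{m=1}^{n-1}a_ma_{m+1}=\alpha\cos(\pi/n).
\end{equation*}
Moreover $1-\cos(2\pi/n)=2(1-\cos^2(\pi/n))\geq2(1-\cos(\pi/n))$. Therefore
\begin{equation*}
\int_0^1F\,dx=\beta-(1-\cos(\pi/n))\alpha\geq\beta/2.
\end{equation*}
The positive part $F^+$ is at most $(1-\cos(2\pi/n))|T|^2$, so its integral is at most $\beta$. It follows that $\int_0^1|F|\,dx=2\int_0^1F^+dx-\int_0^1F\,dx\leq2\beta$, and so every Fourier coefficient of $F$ has absolute value at most $2\beta$. Integrating the Fourier expansion of $F$ against $\nu$, we conclude that
\begin{equation*}
0\geq\int F\,d\nu\geq\frac\beta2-4\beta\sum_{k=1}^{n-1}|\hat\nu(k)|. \qedhere
\end{equation*}
\end{proof}

\subsection{The degrees of the multiples of a point}\label{DegreeSection}

For $P\in E(\Kbar)$ and $k\geq1$, write $D_k=[K(kP):K]$, so that $D_1=D$.

\begin{lem}\label{DegreeLem}
For each $\epsilon>0$ there is an effectively computable constant $C(\epsilon)$, depending only on $\epsilon$, such that
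\begin{equation*}
\sum_{k=1}^{n}D_k^{-1/2}\leq C(\epsilon)\,n\,D^{-1/2+\epsilon}
\end{equation*}
for all $P\in E(\Kbar)$ and all integers $1\leq n\leq D$.
\end{lem}

\begin{proof}
Let $G_k$ be the stabilizer of $kP$ in $\Gal(\Kbar/K)$, and put $t_k=[G_k:G_1]=D/D_k$. The $G_k$-orbit of $P$ has $t_k$ elements and lies in $P+E[k]$. Thus
\begin{equation}\label{tTrivial}
t_k\leq\min\{k^2,D\}.
\end{equation}
Let $k$ and $M$ be positive integers with greatest common divisor $(k,M)$. B\'ezout's identity shows that $G_k\cap G_M=G_{(k,M)}$, and both $G_k$ and $G_M$ are contained in $G_{kM}$. Hence
\begin{equation}\label{tSuper}
\frac{t_k}{t_{(k,M)}}=[G_k:G_k\cap G_M]\leq[G_{kM}:G_M]=\frac{t_{kM}}{t_M}.
\end{equation}

We choose $M$ by the following procedure. Start with $M=1$. If there is an integer $1\leq k\leq D$ with $t_{kM}>D^\epsilon t_M$, replace $M$ by $kM$, and repeat. After $s\geq1$ replacements we have $D^{s\epsilon}<t_M\leq D$, so $s<1/\epsilon$. The procedure therefore stops at an integer $M\leq D^{1/\epsilon}$ such that $t_{kM}\leq D^\epsilon t_M$ for all $k\leq D$. By $(\ref{tSuper})$ and $(\ref{tTrivial})$,
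\begin{equation*}
t_k\leq D^\epsilon\,t_{(k,M)}\leq D^\epsilon(k,M)^2 \hskip1cm (1\leq k\leq D).
\end{equation*}
Consequently
\begin{equation*}
\sum_{k=1}^nt_k^{1/2}\leq D^{\epsilon/2}\sum_{k=1}^n(k,M)\leq D^{\epsilon/2}\sum_{m|M}m\Big\lfloor\frac nm\Big\rfloor\leq nD^{\epsilon/2}\sum_{m|M}1.
\end{equation*}
By the divisor bound (\cite{HardyWright}, Thm.~315), the number of divisors of $M$ is at most $C(\epsilon)M^{\epsilon^2/2}\leq C(\epsilon)D^{\epsilon/2}$. Dividing by $D^{1/2}$ proves the lemma.
\end{proof}

\subsection{The main estimate}

We first bound the Fourier coefficients of $\nu_P$ one at a time.

\begin{lem}\label{CoeffLem}
For all $P\in E(\Kbar)$ and all $k\geq1$,
\begin{equation*}
\kappa\,|\hat\nu_P(k)|^2\leq80\bigg(k^2\hhat(P)+\frac{h_E+\log D}{D_k}\bigg).
\end{equation*}
\end{lem}

\begin{proof}
Let $L$ be the Galois closure of $K(P)/K$, and let $Z$ be the set of conjugates of $kP$ over $K$. Then $|Z|=D_k\leq D$ and $\hhat(Z)=k^2\hhat(P)$. Multiplication by $k$ maps the set of conjugates of $P$ onto $Z$, and each fiber has $D/D_k$ elements. Since $r$ is a homomorphism, it follows that $S_\sigma(1)=\hat\nu_P(k)$ for every $K$-embedding $\sigma:L\hookrightarrow\Kbar_v$. Now keep only the terms $|S_\sigma(1)|^2$ in $(\ref{DiscIneq})$.
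\end{proof}

\begin{prop}\label{GapProp}
Let $P\in E(\Kbar)$ have degree $D$ over $K$, and let $e=e_v(P)$. Then at least one of the following two inequalities holds:
\begin{align}
\hhat(P)&\gg b^{-3}e^{-4}, \label{CaseA}\\
e&\gg(bh_E)^{-1/2}D^{4/9}. \label{CaseB}
\end{align}
\end{prop}

\begin{proof}
Put $n=4be$. If $n>D$, then $e>D/(4b)\gg(bh_E)^{-1/2}D$ by $(\ref{bKappa})$, and $(\ref{CaseB})$ holds. So we may assume that $n\leq D$.

By Lemma~\ref{MeasureLem}(b), the measure $\nu_P$ vanishes on an open arc of length $2/n$. Lemmas~\ref{GapLem} and \ref{CoeffLem} give
\begin{equation*}
\frac18\leq\sum_{k=1}^{n-1}|\hat\nu_P(k)|\leq\bigg(\frac{80}{\kappa}\bigg)^{1/2}\bigg(n^2\,\hhat(P)^{1/2}+(h_E+\log D)^{1/2}\sum_{k=1}^nD_k^{-1/2}\bigg).
\end{equation*}
Apply Lemma~\ref{DegreeLem} with $\epsilon=1/36$, and note that $(h_E+\log D)^{1/2}\ll h_E^{1/2}D^{1/36}$ and $\kappa\gg b$. As $-\frac12+\frac1{36}+\frac1{36}=-\frac49$, we obtain
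\begin{equation*}
b^{1/2}\ll(be)^2\,\hhat(P)^{1/2}+be\,h_E^{1/2}D^{-4/9}.
\end{equation*}
One of the two terms on the right is therefore $\gg b^{1/2}$. If it is the first we get $(\ref{CaseA})$, and if it is the second we get $(\ref{CaseB})$.
\end{proof}

\section{The Lower Bounds for the Height}\label{ProofSection}

Throughout this section $P\in E(\Kbar)$ is a nontorsion point, $D=[K(P):K]$, and $e=e_v(P)$.

\subsection{The proofs of Theorems \ref{DegreeThm} and \ref{RamThm}}

\begin{proof}[Proof of Theorem~\ref{DegreeThm}]
Since $j_E$ is not an algebraic integer, there is a finite place $v$ with $|j_E|_v>1$, and the preceding sections apply to it.

Suppose first that $(\ref{CaseA})$ holds. Multiplying the third power of $(\ref{CaseA})$ by the fourth power of $(\ref{AtomIneq})$ eliminates $e$:
\begin{equation*}
\hhat(P)^7\gg\frac{1}{b^9e^{12}}\cdot\frac{(be)^{12}}{h_E^8\,D^{12}(\log2D)^8}\geq\frac{1}{h_E^8\,D^{12}(\log2D)^8}.
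\end{equation*}
Taking seventh roots gives the theorem in this case, because $h_E\geq1$ and $8/7<7/2$.

Suppose now that $(\ref{CaseB})$ holds. Substituting it into $(\ref{AtomIneq})$, we find
\begin{equation*}
\hhat(P)\gg\frac{b^3\,(bh_E)^{-3/2}D^{4/3}}{h_E^2\,D^3(\log2D)^2}\geq\frac{1}{h_E^{7/2}\,D^{5/3}(\log2D)^2}.
\end{equation*}
Since $5/3<12/7$, we have $D^{5/3}(\log2D)^2\ll D^{12/7}(\log2D)^{8/7}$, and the theorem follows in this case as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RamThm}]
If $(\ref{CaseA})$ holds, then $\hhat(P)\gg h_E^{-3}e^{-4}$ by $(\ref{bKappa})$, which suffices. If $(\ref{CaseB})$ holds, then
\begin{equation*}
D^3(\log2D)^2\ll D^{28/9}\ll(bh_E)^{7/2}e^7.
\end{equation*}
Inserting this into $(\ref{AtomIneq})$ and using $(\ref{bKappa})$ once more, we obtain
\begin{equation*}
\hhat(P)\gg b^{-1/2}h_E^{-11/2}e^{-4}\gg h_E^{-6}e^{-4}. \qedhere
\end{equation*}
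\end{proof}

\subsection{The proof of Theorem \ref{WindowThm}}

\begin{proof}
If $e\geq(D\log2D)^{2/3}$, then $(\ref{AtomIneq})$ gives $\hhat(P)\gg h_E^{-2}D^{-1}$.

For the other range, put $n=4be$. Lemma~\ref{MeasureLem}(b), Lemma~\ref{GapLem}, and Cauchy's inequality show that
\begin{equation*}
\frac1{64}\leq\bigg(\sum_{k=1}^{n-1}|\hat\nu_P(k)|\bigg)^2\leq n^3\sum_{k\geq1}\frac{|\hat\nu_P(k)|^2}{k^2}.
\end{equation*}
Apply Proposition~\ref{DiscProp} to the set of conjugates of $P$, for which $S_\sigma(k)=\hat\nu_P(k)$ for all $\sigma$ and $k$. Using $h_E+\log D\leq3h_E\log2D$ and $(\ref{bKappa})$, we get
\begin{equation*}
\hhat(P)+\frac{3h_E\log2D}{D}\geq\frac{\kappa}{5120\,n^3}\geq\frac{c}{h_E^2\,e^3},
\end{equation*}
where $c>0$ depends only on $d$. Take $c_3=(c/5)^{1/3}$. If $e\leq c_3h_E^{-1}(D/\log2D)^{1/3}$, then the right-hand side is at least $5h_E(\log2D)/D$. Therefore $\hhat(P)\geq2h_E(\log2D)/D\geq1/D$.
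\end{proof}

\end{document}
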